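\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Line transversals to disjoint balls:\\ a short proof of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borcea, Goaoc and Petitjean showed that the lines meeting disjoint balls of $\R^d$ in a prescribed order have a
strictly convex set of directions. We give a short elementary proof, which treats all dimensions and all radii at
once and considers only two balls at a time. It also describes this set of directions by explicit second-order
cone inequalities.
\end{abstract}

\section{Introduction}

Geometric transversal theory, which grew out of Helly's theorem \cite{H}, studies the flats that meet every
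member of a family of convex sets. The points common to such a family form a convex set. Its {\em line
transversals} have no comparable structure in general, but for disjoint balls convexity returns if one fixes the
order of intersection and records only the direction of each line.

\medskip\noindent
This note gives a new proof of that fact, which is due to Borcea, Goaoc and Petitjean \cite{BGP}:

\begin{theorem}\label{thm:convexity}
Let $B_1,\dots,B_n$, $n\ge 2$, be pairwise disjoint closed balls of arbitrary radii in $\R^d$. The set
$K\subset S^{d-1}$ of directions of the oriented lines that meet $B_1,\dots,B_n$ in this order is strictly
convex.
\end{theorem}

\noindent
The proof is a construction. From two transversals it produces, by a formula, a line with any given intermediate
direction. This line misses the interior of {\em at most one} ball, and a translation towards that ball makes it
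meet the interiors of all of them.

\subsection{Relations with previous work}

Hadwiger \cite{Had} studied transversals to balls that are far apart compared with their radii. Convexity of $K$
was proved for disjoint unit balls in $\R^3$ by Holmsen, Katchalski and Lewis \cite{HKL}. Cheong, Goaoc, Holmsen
and Petitjean \cite{CGHP} obtained strict convexity in $\R^d$ when the centers $c_i$ and radii $r_i$ satisfy
$|c_i-c_j|^2>2(r_i^2+r_j^2)$. Both papers attach a convex set of parameters to each {\em pair} of balls, check
its convexity by a Hessian computation, and pass from pairs to the whole family by Helly's theorem on a line; see
\cite[Lemmas~7 and~8]{CGHP}. Our argument is closest to theirs, and the plan of intersecting convex conditions
on pairs comes from them. The condition we use, and the passage to the whole family, are different.

\medskip\noindent
For arbitrary radii, the only earlier proof known to us is that of \cite{BGP}. It reduces the problem to three
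balls in $\R^3$, whose common tangents have directions on a curve of degree six. An analysis of the Hessian of
this curve, partly carried out by computer algebra, excludes flexes from the boundary of $K$. A global theorem on
plane curves then gives convexity for generic triples, and a limit argument handles the others. None of these
steps is needed below, and strictness comes from the same inequality as convexity.

\medskip\noindent
Two of our ingredients are classical. For $d=3$, the line of Lemma~\ref{lem:axis} is Poinsot's {\em central axis}
of a system of two forces (see \cite{Ball}), and identity (\ref{eq:stewart}) is a form of Stewart's theorem. Both
are proved here, so the argument is self-contained.

\subsection{Further implications}

Theorem~\ref{thm:convexity} is the basis of the results of \cite{BGP} on connected components, pinning and
Hadwiger-type theorems. The new proof also identifies the interior of $K$ (Corollary~\ref{cor:interior}), and
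shows that the existence of a transversal in a given order is a convex feasibility problem
(Corollary~\ref{cor:cone}).

\section{Preliminaries}

\paragraph{Notation.}
We write $\ip{x}{y}$ for the dot product and $|x|$ for the Euclidean norm, and assume $d\ge2$. Lines are
oriented, and their directions are unit vectors. The ball $B_i$ has center $c_i$ and radius\footnote{Radius zero
is a trivial case. If some ball is a point, all transversals pass through it. Then $K$ is either empty or a finite
intersection of closed caps of angular radius less than $\pi/2$.} $r_i>0$, and we put $e_{ij}=c_j-c_i$.

\paragraph{Order.}
A line that meets a ball does so in a segment containing the orthogonal projection of the center on the line.
Hence, for a line of direction $u$ that meets the disjoint balls $B_i$ and $B_j$,
\begin{equation}\label{eq:order}
B_i \text{ is met before } B_j \iff \ip{e_{ij}}{u}>0 .
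\end{equation}
A {\em transversal} will always mean a line meeting $B_1,\dots,B_n$ in this order. It is {\em strict} if it meets
the interior of every ball.

\paragraph{Strict convexity.}
By (\ref{eq:order}), $K$ lies in the open hemisphere $\ip{e_{12}}{\cdot}>0$. Two distinct points $u,v\in K$ are
thus joined by a unique shortest arc. The points of this arc other than $u$ and $v$ are the vectors
\begin{equation}\label{eq:arc}
w=\alpha u+\beta v,\qquad \alpha,\beta>0,\qquad |w|=1 .
\end{equation}
They satisfy $\alpha+\beta>1$, by the strict triangle inequality. The set $K$ is {\em strictly convex} if every
such $w$ belongs to the interior of $K$ in $S^{d-1}$.

\section{Outline of the proof}

A small rotation of a strict transversal about one of its points is again a strict transversal. The direction of
a strict transversal is therefore interior to $K$, and Theorem~\ref{thm:convexity} follows from:

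\begin{prop}\label{prop:key}
If $u,v\in K$ are distinct and $w$ is as in $(\ref{eq:arc})$, then there is a strict transversal with direction
$w$.
\end{prop}

\noindent
Given transversals $\ell_u$ and $\ell_v$, we first construct a line $\ell$ of direction $w$ whose distance to
{\em every} point is controlled by the distances of that point to $\ell_u$ and $\ell_v$. We apply this bound at
the inner similitude center of each pair of balls, and deduce that
\[
\dist(c_i,\ell)+\dist(c_j,\ell)<r_i+r_j \qquad (i\ne j).
\]
So if $\ell$ misses one ball, it passes through each of the others at a depth greater than the distance by which
it misses. This leaves room to translate $\ell$ into the missed ball.

\section{Details of the proof}

\subsection{A line between two lines}

\begin{lemma}\label{lem:axis}
Let $\ell_u,\ell_v$ be lines with directions $u,v$, and let $w=\alpha u+\beta v$ be a unit vector with
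$\alpha,\beta>0$. There is a line $\ell$ with direction $w$ such that
\[
\dist(x,\ell)\le\alpha\dist(x,\ell_u)+\beta\dist(x,\ell_v)\qquad\text{for all } x\in\R^d .
\]
\end{lemma}

\noindent{\em Proof:}\ Consider the bilinear map
\[
T(y,z)=\ip{z}{w}\,y-\ip{y}{w}\,z .
\]
Its values lie in $w^\perp$, and $T(y,w)$ is the orthogonal projection of $y$ on $w^\perp$. Write
$\ell_u=a+\R u$ and $\ell_v=b+\R v$. Given $x$, let $y$ be the component of $x-a$ orthogonal to $u$. Since
$T(u,u)=0$,
\[
|T(x-a,u)|^2=|T(y,u)|^2=\ip{u}{w}^2|y|^2+\ip{y}{w}^2\le|y|^2=\dist(x,\ell_u)^2 .
\]
The inequality is Bessel's, for the orthonormal pair $u,\,y/|y|$, and is trivial if $y=0$. Likewise
$|T(x-b,v)|\le\dist(x,\ell_v)$. Now put $p=\alpha T(a,u)+\beta T(b,v)\in w^\perp$ and $\ell=p+\R w$. By
bilinearity,
\[
\dist(x,\ell)=|T(x,w)-p|=|\alpha T(x-a,u)+\beta T(x-b,v)| ,
\]
and the triangle inequality finishes the proof.\ \ $\Box$

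\subsection{An inequality for two balls}

Fix $i<j$ and put
\[
m_{ij}=\frac{r_jc_i+r_ic_j}{r_i+r_j},\qquad
g_{ij}=\sqrt{|e_{ij}|^2-(r_i+r_j)^2},\qquad
k_{ij}=\frac{r_i+r_j}{\sqrt{r_ir_j}} .
\]
The point $m_{ij}$ is the inner similitude center of the two balls. The number $g_{ij}$ is real and positive
{\em because the balls are disjoint}. For a line $\ell$, define
\[
F_{ij}(\ell)=\sqrt{g_{ij}^2+k_{ij}^2\dist(m_{ij},\ell)^2}\ >0 .
\]

\begin{lemma}\label{lem:pair}
Let $\ell$ be a line with direction $u$, at distances $h_i,h_j$ from $c_i,c_j$.

\smallskip
{\rm (i)}\ \ If $\ell$ meets $B_i$ and then $B_j$, then $F_{ij}(\ell)\le\ip{e_{ij}}{u}$.

\smallskip
{\rm (ii)}\ If $F_{ij}(\ell)<\ip{e_{ij}}{u}$, then $h_i+h_j<r_i+r_j$.
\end{lemma}

\noindent{\em Proof:}\ Place the origin on $\ell$, let $x,y$ be the projections of $c_i,c_j$ on $u^\perp$, and
put $R=r_i+r_j$. Then $|x|=h_i$, $|y|=h_j$, and
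\[
R\dist(m_{ij},\ell)=|r_jx+r_iy|,\qquad |e_{ij}|^2-\ip{e_{ij}}{u}^2=|x-y|^2 .
\]
Therefore
\begin{equation}\label{eq:stewart}
F_{ij}(\ell)^2-\ip{e_{ij}}{u}^2=\frac{|r_jx+r_iy|^2}{r_ir_j}+|x-y|^2-R^2
=R\Bigl(\frac{h_i^2}{r_i}+\frac{h_j^2}{r_j}\Bigr)-R^2 ,
\end{equation}
because the terms in $\ip{x}{y}$ cancel. In case (i) we have $h_i\le r_i$ and $h_j\le r_j$, so the right side is
at most $0$, while $\ip{e_{ij}}{u}>0$ by (\ref{eq:order}). In case (ii) the left side is negative, and the
Cauchy--Schwarz inequality gives
\[
(h_i+h_j)^2\le (r_i+r_j)\Bigl(\frac{h_i^2}{r_i}+\frac{h_j^2}{r_j}\Bigr)<R^2 .\qquad\Box
\]

\subsection{From pairs to the whole family}

\begin{lemma}\label{lem:shift}
Suppose the distances $h_i=\dist(c_i,\ell)$ satisfy $h_i+h_j<r_i+r_j$ for all $i\ne j$. Then some translate of
$\ell$ meets the interior of every ball.
\end{lemma}

\noindent{\em Proof:}\ If $h_i<r_i$ for all $i$, take $\ell$ itself. Otherwise $h_i\ge r_i$ for some $i$. By
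hypothesis we can choose $t$ with
\[
0\le h_i-r_i<t<h_i\qquad\text{and}\qquad t<r_j-h_j\quad\text{for all } j\ne i .
\]
Move $\ell$ by the distance $t$ towards $c_i$, along the perpendicular from $c_i$ to $\ell$. Its distance to $c_i$
becomes $h_i-t<r_i$, and its distance to any other $c_j$ is at most $h_j+t<r_j$.\ \ $\Box$

\subsection{Strict convexity}

\noindent{\bf Proof of Proposition~\ref{prop:key} and Theorem~\ref{thm:convexity}.}\ Let $\ell_u,\ell_v$ be
transversals with directions $u,v$, and let $\ell$ be the line of direction $w$ given by Lemma~\ref{lem:axis}.
Fix $i<j$ and drop the indices from $e_{ij},m_{ij},g_{ij},k_{ij},F_{ij}$. Then
\begin{align*}
\ip{e}{w}&=\alpha\ip{e}{u}+\beta\ip{e}{v}\ \ge\ \alpha F(\ell_u)+\beta F(\ell_v)\\
&\ge\sqrt{(\alpha+\beta)^2g^2+k^2\bigl(\alpha\dist(m,\ell_u)+\beta\dist(m,\ell_v)\bigr)^2}\\
&>\sqrt{g^2+k^2\dist(m,\ell)^2}\ =\ F(\ell).
\end{align*}
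The first inequality is Lemma~\ref{lem:pair}(i), and the second is the triangle inequality in $\R^2$. The third
follows from Lemma~\ref{lem:axis} at $x=m$, together with $\alpha+\beta>1$ and $g>0$.

\medskip\noindent
This holds for every pair $i<j$, with the same line $\ell$. By Lemmas~\ref{lem:pair}(ii) and~\ref{lem:shift}, a
translate of $\ell$ meets the interior of every ball. It meets the balls in the prescribed order by
(\ref{eq:order}), since $\ip{e_{ij}}{w}>F_{ij}(\ell)>0$ for all $i<j$.\ \ $\Box$

\section{Implications}

\subsection{Strict transversals, isotopy and pinning}

An interior point of $K$ lies strictly between two other points of $K$. Proposition~\ref{prop:key} and the remark
preceding it therefore give the following statement (compare \cite[Lemma~11]{CGHP}).

\begin{cor}\label{cor:interior}
The interior of $K$ is the set of directions of strict transversals.
\end{cor}

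\noindent
The applications of Theorem~\ref{thm:convexity} in \cite[Section~5]{BGP} follow the arguments of \cite{CGHP} and
do not depend on how the theorem is proved. They include the contractibility of the set of lines realizing a
geometric permutation, the bound $2d-1$ on the size of a minimal pinning configuration, and a Hadwiger-type
theorem for subsequences of size $2d$. We refer to those papers for their derivation.

\subsection{A description by second-order cones}

Give $\Lambda^2\R^d$ its standard Euclidean norm, so that $|(x-p)\wedge w|=\dist(x,p+\R w)$ for a unit vector
$w$.

\begin{cor}\label{cor:cone}
A unit vector $w$ belongs to $K$ if and only if there is $\omega\in\Lambda^2\R^d$ such that
\begin{equation}\label{eq:soc}
\sqrt{g_{ij}^2|w|^2+k_{ij}^2\,|m_{ij}\wedge w-\omega|^2}\ \le\ \ip{e_{ij}}{w}\qquad\text{for all } i<j .
\end{equation}
\end{cor}

\noindent{\em Proof:}\ If $p+\R w$ is a transversal, take $\omega=p\wedge w$ and apply
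Lemma~\ref{lem:pair}(i).

\medskip\noindent
Conversely, assume (\ref{eq:soc}). Write $\omega=p\wedge w+\omega'$ with $\omega'\in\Lambda^2(w^\perp)$, and let
$\ell=p+\R w$. For every $x$ we have $|x\wedge w-\omega|^2=\dist(x,\ell)^2+|\omega'|^2$, so
$0<F_{ij}(\ell)\le\ip{e_{ij}}{w}$ for all $i<j$. By (\ref{eq:stewart}) and Cauchy--Schwarz, the distances
$h_i=\dist(c_i,\ell)$ satisfy $h_i+h_j\le r_i+r_j$. If $\ell$ misses some $B_i$, move it by $h_i-r_i$ towards
$c_i$, as in Lemma~\ref{lem:shift}. The resulting line meets all the balls, and the order is correct by
(\ref{eq:order}).\ \ $\Box$

\medskip\noindent
The inequalities (\ref{eq:soc}) are homogeneous and convex in $(w,\omega)$. A transversal in the given order thus
exists exactly when these $\binom n2$ second-order cone constraints, in $\binom{d+1}2$ unknowns, have a solution
with $\ip{e_{12}}{w}=1$.

\end{document}
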